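\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kk}{{\bf k}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\SI}{{\rm SI}}
\newcommand{\dv}{{\rm div}}
\newcommand{\quot}{/\!\!/}

\begin{document}
\title[Semi-invariants of signed quivers]
{Semi-invariants of signed quivers and representation type.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the theorem of Skowro\'nski and Weyman to orthogonal and symplectic
representations, and more generally to signed quivers. A connected signed quiver
is of finite or tame type if and only if all its algebras of semi-invariants are
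complete intersections. In that case each of them is a polynomial algebra or a
hypersurface. We determine all the hypersurfaces together with their equations.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\kk$ of characteristic 0. Let $Q$ be a
finite quiver with vertices $Q_0$ and arrows $Q_1$; an arrow $a$ goes from $ta$ to
$ha$. Oriented cycles are allowed. We say that $Q$ is {\it signed} if it carries an
involution $\sigma$ of $Q_0$ and of $Q_1$, and signs $\varepsilon_i,s_a\in\{\pm1\}$,
such that
$$
t(\sigma a)=\sigma(ha),\qquad \varepsilon_{\sigma i}=\varepsilon_i,\qquad
s_as_{\sigma a}=\varepsilon_{ta}\varepsilon_{ha}.
$$
A dimension vector $\alpha$ is {\it admissible} if $\sigma\alpha=\alpha$ and
$\alpha_i$ is even whenever $\sigma i=i$, $\varepsilon_i=-1$. For such $\alpha$ fix
spaces $V_i$ of dimension $\alpha_i$ and a non-degenerate bilinear form on
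$V=\oplus V_i$ that pairs $V_i$ only with $V_{\sigma i}$ and satisfies
$(w|v)=\varepsilon_i(v|w)$ for $v\in V_i$. This form is unique up to the group
$GL(\alpha)=\prod GL(V_i)$. A representation $x$ in
$R(Q,\alpha)=\oplus_a\Hom(V_{ta},V_{ha})$ is {\it symmetric} if
\begin{equation}\label{symm}
(x_av|w)=s_a(v|x_{\sigma a}w)\quad\text{for all } a\in Q_1,\ v\in V_{ta},\
w\in V_{\sigma(ha)}.
\end{equation}
The symmetric representations form a subspace $R=R_\alpha$. It is acted upon by the
subgroup $G\subseteq GL(\alpha)$ preserving the form, which is a product of general
linear, orthogonal and symplectic groups. The commutator subgroup $G'$ is the product
of the corresponding groups $SL$, $SO$, $Sp$, and the {\it algebra of semi-invariants}
is
$$
\SI_\alpha=\kk[R]^{G'}.
$$
For constant $\varepsilon$ and $s=-1$ one obtains the orthogonal and the symplectic
representations of Derksen and Weyman \cite{dw}; arbitrary signs are considered in
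\cite{sh2}. By these papers a connected $Q$ has finite or tame type precisely when
its graph is a Dynkin or a Euclidean diagram. We call the other connected quivers
{\it wild}.

For ordinary quivers Skowro\'nski and Weyman proved in \cite{skw} that the
representation type can be read off the semi-invariants: a connected quiver is Dynkin
or Euclidean if and only if all the algebras $\kk[R(Q,\alpha)]^{SL(\alpha)}$ are
complete intersections. In our terms this is the case of two components exchanged by
$\sigma$. For connected symmetric quivers of finite and tame type Aragona
(\cite{ar1},\cite{ar2}) found generators of $\SI_\alpha$, namely determinants and
Pfaffians; see also \cite{lz} for mixed representations. As far as we know, the
relations have not been determined, and it was not known whether the characterization
in \cite{skw} remains true. The aim of this paper is to settle both questions.

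We prove in \ref{main} that a connected signed quiver is Dynkin or Euclidean if and
only if every $\SI_\alpha$ is a complete intersection. For these quivers we show in
\ref{exact} that $\SI_\alpha$ is a polynomial algebra with one explicit series of
exceptions. The exceptions occur only for the graphs $\widetilde{D_n}$ with a
symmetric form at the center. They are trinomial hypersurfaces, and in contrast to
\cite{skw} their equations contain squares.

The proof does not use the known generators. In \ref{presentation} we obtain a
presentation of an algebra of semi-invariants from its invariant divisors; this is a
variant of the description of Cox rings by Hausen and S\"u\ss\ \cite{hs}. The divisors
are then controlled by Luna's slice theorem \cite{lu}. Le Bruyn and Procesi \cite{lbp}
expressed the slice at a semi-simple representation through a local quiver, and
Bocklandt \cite{bo} did so in the presence of an involution. Shmelkin \cite{sh1}
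extended local quivers to the {\it locally semi-simple} representations, those with a
closed $SL(\alpha)$-orbit, and used the cyclic local quivers of regular
representations to reprove the tame case of \cite{skw}. We need both of these
techniques in the signed form \ref{slice}. They yield a singularity that is not a
complete intersection for every wild quiver (\ref{wild}), and they describe the fibers
of the quotient map for the tame ones (\ref{fibers},\ref{monomial}).

\section{Semi-invariants and invariant divisors.}
In this section $G$ is a reductive group, not necessarily connected, and $R$ is a
$G$-module. Let $G'$ be the commutator subgroup. The algebra $\kk[R]^{G'}$ is spanned
by the semi-invariants of $G$. For $x\in R$ we set $N_x=R/T_x(Gx)$.

We use the slice theorem \cite{lu} in the following form. Let $X\subseteq R$ be a
$G$-stable open subset with a good quotient $\pi:X\to Y$. Assume that $Gx$ is closed
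in $X$ and put $H=G_x$. Then, \'etale locally over $\pi(x)$, the map $\pi$ is
isomorphic to $G*_HN_x\to N_x\quot H$ over the image of $0$. In particular, the
scheme-theoretic fiber through $x$ is $G*_H\mathcal N$, where $\mathcal N$ is the null
fiber of $N_x$. The stabilizers of all points over a neighborhood of $\pi(x)$ are
conjugate to subgroups of $H$, and the orbits with stabilizer conjugate to $H$ come
from $N_x^H$.

\begin{remark}\label{closed}
If $f$ is a semi-invariant, $f(x)\ne0$, and $Gx$ is closed in $R_f$, then $G'x$ is
closed in $R$ (cf. \cite[Theorem 2.1]{sh1}). Indeed, all $G'$-orbits in $Gx$ have the
same dimension, so they are closed in $R_f$, and $f$ is constant on $G'x$.
\end{remark}

A non-constant semi-invariant is {\it $G$-prime} if it is square-free and $G$ permutes
the components of its zero set transitively. Every non-zero semi-invariant is a
product of $G$-primes, uniquely up to scalars. A $G^0$-stable prime divisor is
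{\it horizontal} if every non-zero element of $\kk(R)^G$ has order 0 along it.

\begin{proposition}\label{torus}
Let $Z$ be either $R$ or a $G^0$-stable prime divisor that is not horizontal. Then for
generic $x\in Z$ the group $G_x^0$ acts trivially on $N_x$, up to a filtration with two
steps. In particular, every torus in $G_x$ acts trivially on $N_x$.
\end{proposition}
\begin{proof}
By Rosenlicht's theorem (see \cite{pv}), the dual of $T_xZ/T_x(Gx)$ is spanned by
differentials of elements of $\kk(Z)^{G^0}$. So $G_x^0$ acts trivially on this space.
Let $Z$ be a divisor with equation $h$. There is an invariant rational function $h^ku$
with $k\ne0$ and $u$ regular and non-zero at $x$. Both $h$ and $u$ are semi-invariants
of $G^0$, and the weight of $u$ is trivial on $G_x^0$. Hence the weight of $h$ is
trivial on $G_x^0$, and so is the action on the line $R/T_xZ$.
\end{proof}

Let $\pi=(f_0:\dots:f_p):R\dashrightarrow\PP^p$, $p>0$, be a dominant $G$-invariant
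rational map, where the polynomials $f_i$ have no common factor. Then the $f_i$ are
semi-invariants of a common weight $\chi$. For a form $\Phi$ in the coordinates
$F_0,\dots,F_p$ of $\PP^p$ we write $\Phi(f)=\Phi(f_0,\dots,f_p)$.

\begin{proposition}\label{presentation}
Let $\ell_1,\dots,\ell_m$ be pairwise non-proportional linear forms. Assume:

(a) $\kk(R)^G=\pi^*\kk(\PP^p)$;

(b) the image of every $G^0$-stable prime divisor has codimension at most 1;

(c) $\Phi(f)$ is $G$-prime for every irreducible form $\Phi$ not proportional to an
$\ell_j$.

\noindent Let $\ell_j(f)=\prod_lg_{jl}^{e_{jl}}$ be the factorization into $G$-primes;
if $\ell_j(f)$ is constant, we normalize it to be 1. Then there are finitely many
horizontal $G$-primes $h_1,\dots,h_r$, and the algebra $\kk[R]^{G'}$ has the generators
$f_i,g_{jl},h_k$ and the defining relations
\begin{equation}\label{relations}
\ell_j(f)=\prod_lg_{jl}^{e_{jl}},\qquad j=1,\dots,m.
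\end{equation}
\end{proposition}
\begin{proof}
The map $\pi$ is defined at the generic point of every divisor. By (a), a
$G^0$-stable prime divisor is horizontal if and only if it dominates $\PP^p$. Such a
divisor contains no orbit of the maximal dimension $\dim R-p$, so there are finitely
many of them. By (b), any other $G$-prime divides $\Phi(f)$ for exactly one irreducible
form $\Phi$, up to scalars. By (c) the listed elements generate $\kk[R]^{G'}$.

Call a monomial in the $g_{jl},h_k$ {\it reduced} if it is not divisible by any
non-constant right hand side of (\ref{relations}). Modulo (\ref{relations}), every
polynomial in the generators has the form $\sum_\mu\mu\,\varphi_\mu(f)$ with $\mu$
reduced. Suppose that $\mu\Phi(f)$ and $\mu'\Phi'(f)$ have the same weight, where
$\Phi,\Phi'$ are non-zero forms. By (a), $\mu/\mu'$ is then a quotient of two forms
evaluated at $f$. So the exponents of the $h_k$ in $\mu/\mu'$ vanish, and for each $j$
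the exponents of the $g_{jl}$ form an integer multiple of $(e_{jl})_l$. As $\mu$ and
$\mu'$ are reduced, $\mu=\mu'$. Therefore $\sum_\mu\mu\,\varphi_\mu(f)=0$ implies
$\varphi_\mu(f)=0$ for all $\mu$.

It remains to find the relations between the $f_i$. If some $\ell_j(f)=1$, they are
generated by $\ell_j-1$, because $\pi$ is dominant. Otherwise non-proportional
irreducible forms have non-constant coprime pull-backs. If $\chi^d=1$, then (a) gives
$f_0^d\,\Phi'(f)=\Phi(f)$ with $\deg\Phi=\deg\Phi'$. So $F_0^d\Phi'$ is proportional to
$\Phi$, and $d=0$. Thus the ideal of relations between the $f_i$ is homogeneous, and it
is zero because $\pi$ is dominant.
\end{proof}

\begin{remark}\label{sato}
If $\kk(R)^G=\kk$, then $R$ contains an open orbit, so there are finitely many
$G$-primes. Distinct monomials in them have distinct weights. Hence $\kk[R]^{G'}$ is a
polynomial algebra; this is the theorem of Sato and Kimura \cite{sk}.
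\end{remark}

\section{Symmetric representations and their slices.}
We return to a signed quiver $Q$. Denote by
$\langle\beta,\gamma\rangle=\sum_i\beta_i\gamma_i-\sum_a\beta_{ta}\gamma_{ha}$ the Euler
form. We have $\langle\sigma\beta,\sigma\gamma\rangle=\langle\gamma,\beta\rangle$.

The dual $DM$ of a representation $M$ is given by $(DM)_i=M_{\sigma i}^*$, with
$(DM)_a$ equal to $s_a$ times the transpose of $M_{\sigma a}$. The space $\Hom(M,DM)$
consists of the bilinear forms $b$ that pair $M_i$ with $M_{\sigma i}$ and satisfy
(\ref{symm}). It carries the involution $b^t(v,w)=\varepsilon_ib(w,v)$, $v\in M_i$. So
$M$ is isomorphic to a symmetric representation if and only if there is a
non-degenerate $b=b^t$. The representation $M\oplus DM$ always has such a form, with
both summands isotropic. We write $\perp$ for the orthogonal direct sum. If
$U\subseteq M$ is an isotropic subrepresentation of $M\in R$, then a one-parameter
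subgroup of $G$ adapted to the flag $U\subseteq U^\perp$ shows that
\begin{equation}\label{degeneration}
(U\oplus DU)\perp U^\perp/U\in\overline{GM}.
\end{equation}

For $g\in\oplus_i\End(V_i)$ let $g^*$ be the adjoint operator. For $x\in R(Q,\alpha)$
define $x^*$ by $(x^*_av|w)=s_a(v|x_{\sigma a}w)$. Both operations are involutions, and
$(gxh)^*=h^*x^*g^*$. Moreover, $R=\{x\mid x^*=x\}$ and $G=\{g\mid g^*g=1\}$. The next
fact is well known (\cite{dw},\cite{sh2}).

\begin{proposition}\label{isometric}
For $x\in R$ we have $GL(\alpha)x\cap R=Gx$.
\end{proposition}
\begin{proof}
Let $y=gxg^{-1}\in R$. Applying $*$, we see that $h=g^*g$ commutes with $x$. Choose a
square root $r$ of $h$ that is a polynomial in $h$. Then $r^*=r$, and $r$ commutes with
$x$. So $gr^{-1}$ lies in $G$ and takes $x$ to $y$.
\end{proof}

Let $M\in R$ be isomorphic to $\oplus_iW_i\otimes E_i$, where
$\dim\Hom(E_i,E_j)=\delta_{ij}$ and the $W_i$ are non-zero vector spaces. The {\it local
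quiver} $\Sigma_M$ has a vertex for each $E_i$ and $\dim\Ext(E_i,E_j)$ arrows from $i$
to $j$. Put $\gamma_i=\dim W_i$. The following is the signed version of the description
in \cite[Section 5]{sh1}; compare \cite{lbp},\cite{bo}.

\begin{proposition}\label{slice}
The quiver $\Sigma_M$ has a signed structure with $E_{\sigma i}\cong DE_i$ such that
$(G_M,N_M)$ is the space of its symmetric representations of dimension $\gamma$, with
the group preserving the form. If $M'$ is an orthogonal summand of $M$, then the same
data for $M'$ are obtained by restriction to a non-degenerate subspace $\oplus W_i'$ of
$\oplus W_i$.
\end{proposition}
\begin{proof}
Let $x$ be the point $M$. The map $d(\xi)=\xi x-x\xi$ from $\oplus\End(V_i)$ to
$R(Q,\alpha)$ satisfies $d(\xi)^*=-d(\xi^*)$. So $*$ acts on its kernel
$A=\prod\End(W_i)$ and on its cokernel, which is the $A$-bimodule
$$
\Ext(M,M)=\bigoplus_{i,j}\Ext(E_i,E_j)\otimes\Hom(W_i,W_j).
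$$
We have $G_M=\{g\in A\mid g^*g=1\}$, and $N_M$ is the $*$-fixed part of $\Ext(M,M)$. An
involutive anti-automorphism of $A$ is the adjunction for a form on $\oplus W_i$ of the
kind described in the Introduction. By Schur's lemma, $*$ acts on the $(i,j)$-summand as
this adjunction tensored with a linear map to $\Ext(E_{\sigma j},E_{\sigma i})$. Since
$*$ is an involution, the $\Ext$-spaces have bases that these maps permute up to sign.
This gives the signed structure. For the last assertion, note that the projector onto
$M'$ is a self-adjoint idempotent of $A$.
\end{proof}

In particular, a fixed vertex or a fixed arrow of $\Sigma_{M'}$ carries a symmetric form
for $M'$ if and only if it does for $M$. Here the form of a fixed arrow $a$ is
$(x_av|w)$ on $V_{ta}$. It is symmetric if $s_a\varepsilon_{ta}=1$ and skew otherwise.

\begin{remark}\label{acyclic}
If $Q$ has no oriented cycles, then $\kk[R]^G=\kk$. Indeed, take an integer function
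$\nu$ on $Q_0$ increasing along the arrows. The one-parameter subgroup acting on $V_i$
with weight $\nu(i)-\nu(\sigma i)$ lies in $G$ and contracts $R$ to $0$.
\end{remark}

\section{Wild quivers.}

\begin{theorem}\label{wild}
If $Q$ is wild, then $\SI_\alpha$ is not a complete intersection for some admissible
$\alpha$.
\end{theorem}
\begin{proof}
Let $(\ ,\ )$ be the symmetrized Euler form and $c_{ij}=(e_i,e_j)$ its matrix. The least
eigenvalue of this matrix is negative and has a positive eigenvector. So there is a
positive integer vector $\beta_0$ with $(\beta_0,e_i)<0$ for all $i$. Replacing
$\beta_0$ by $\beta_0+\sigma\beta_0$, we may assume $\sigma\beta_0=\beta_0$. Put
$\beta=t\beta_0$ with $t$ large, and
$\theta(\gamma)=\langle\beta,\gamma\rangle-\langle\gamma,\beta\rangle$.

A generic $S\in R(Q,\beta)$ is $\theta$-stable; we recall the argument of \cite{kac} and
\cite{sch}. Suppose that it has a proper non-zero subrepresentation of dimension
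$\gamma$. Counting dimensions in the incidence variety gives
$\langle\gamma,\beta-\gamma\rangle\ge0$. With $u_i=\gamma_i/\beta_i$ we have
$$
(\gamma,\beta-\gamma)=\sum_i\beta_i(\beta,e_i)u_i(1-u_i)
+\sum_{i<j}c_{ij}\beta_i\beta_j(u_i-u_j)^2<0,
$$
because $Q$ is connected. Hence
$\theta(\gamma)=(\gamma,\beta-\gamma)-2\langle\gamma,\beta-\gamma\rangle<0$. Since
$\theta\circ\sigma=-\theta$, the representation $DS$ is $\theta$-stable too.

We claim that $DS\not\cong S$ for generic $S$. Otherwise $\Hom(S,DS)$ is spanned by a
non-degenerate form with $b^t=\pm b$. So $S\in GL(\beta)R^\pm$, where $(G^\pm,R^\pm)$
are the group and the space of symmetric representations of dimension $\beta$ for the
signs $(\pm\varepsilon,s)$. Up to $O(t)$, the dimensions of $R^\pm$ and $G^\pm$ are half
those of $R(Q,\beta)$ and $GL(\beta)$. Therefore
$$
\dim GL(\beta)R^\pm\le\dim R^\pm+\dim GL(\beta)-\dim G^\pm
=\dim R(Q,\beta)+\tfrac12\langle\beta,\beta\rangle+O(t).
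$$
For large $t$ this is less than $\dim R(Q,\beta)$, which proves the claim.

Set $\alpha=2\beta$ and $M=S\oplus DS\in R$. By \cite{ki}, the orbit $GL(\alpha)M$ is
closed in $R(Q,\alpha)_f$ for a semi-invariant $f$ with $f(M)\ne0$. By
\ref{isometric} and \ref{closed}, $G'M$ is closed in $R$. The group $H=G_M\cong\kk^*$
acts with weight $1$ on $S$ and $-1$ on $DS$. It lies in $G'$, because
$\sigma\beta=\beta$. Its weights on $R$ and on ${\rm Lie}\,G'$ are $0,\pm2$. Each of the
weights $\pm2$ has multiplicity $\frac12\sum_a\beta_{ta}\beta_{ha}+O(t)$ in $R$ and
$\frac12\sum_i\beta_i^2+O(t)$ in ${\rm Lie}\,G'$. So their multiplicities in
$R/T_M(G'M)$ are
$$
a_\pm=-\tfrac12\langle\beta,\beta\rangle+O(t)\ge3 .
$$
By the slice theorem, $R\quot G'$ is \'etale locally at $M$ the product of an affine
space and the cone of $a_+\times a_-$ matrices of rank at most 1. This cone has
codimension $(a_+-1)(a_--1)$, and its ideal needs the larger number
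$\binom{a_+}2\binom{a_-}2$ of generators at the vertex. So $R\quot G'$ is not even a
local complete intersection.
\end{proof}

\section{Regular symmetric representations of tame quivers.}
In this section $Q$ is Euclidean. We first recall some facts that do not involve
$\sigma$; see \cite{dr},\cite{ri}. Assume for a moment that $Q$ has no oriented cycles.
Let $\delta$ be the minimal imaginary root and $\partial=\langle\delta,\cdot\rangle$ the
defect. An indecomposable representation is preprojective, regular or preinjective
according as its defect is negative, zero or positive. There are no non-zero maps from a
later class to an earlier one. The regular representations are the
$\partial$-semi-stable ones, and they form an Abelian category. This category is a
direct sum of uniserial categories, the {\it tubes}, indexed by the moduli space
$\PP^1$ of semi-stable representations of dimension $\delta$. The simple objects of a
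tube have total dimension $\delta$, and their local quiver is an oriented cycle. Their
number is the {\it rank} of the tube, and a tube of rank 1 is {\it homogeneous}.

The dimension of a regular representation $M$ has a unique {\it canonical
decomposition}
\begin{equation}\label{canonical}
\alpha=d\delta+\sum_Ep_E\dim E,\qquad d,p_E\ge0.
\end{equation}
Here $E$ runs over the simple objects of the non-homogeneous tubes, and some $p_E$
vanishes in each tube. Let $n_\lambda$ be the least multiplicity in $M$ of a simple
object of the tube $\lambda$, and put $\dv M=\sum n_\lambda[\lambda]\in\Sym^d\PP^1$. The
map $\dv$ is the good quotient of the set of regular representations of dimension
$\alpha$ by $GL(\alpha)$ (cf. \cite{dl}). Indeed, direct sums define a bijective
morphism from $\Sym^d\PP^1$ onto the moduli space of \cite{ki}, which is normal. Each
fiber of $\dv$ contains finitely many orbits.

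If $Q$ is an oriented cycle, we call all its representations regular. The same
statements about tubes then hold with the affine line in place of $\PP^1$, and we add
the point $\infty$ with an empty tube.

We have $\sigma\delta=\delta$ and $\partial\circ\sigma=-\partial$. So $D$ preserves the
regular representations and induces an automorphism $\tau$ of $\PP^1$ with $\tau^2=1$.
Suppose that $\tau=1$. Then the lines $\Hom(S,DS)$ form a line bundle over the
irreducible variety of simple regular $S\in R(Q,\delta)$. The involution $b\mapsto b^t$
acts on it by a constant sign. We call $Q$ {\it orthogonal} if $\tau=1$ and this sign
is $+$, that is, if these $S$ are symmetric.

\begin{proposition}\label{types}
The graph of $Q$ is $\widetilde{A_n}$ or $\widetilde{D_n}$.

{\bf 1.} For $\widetilde{A_n}$ there is a coordinate $z$ such that the tubes with
$z\ne0,\infty$ are homogeneous, and either $\tau(z)=\pm z$ or $\tau(z)=\pm1/z$. In the
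second case $Q$ has no oriented cycles and $G$ is connected.

{\bf 2.} For $\widetilde{D_n}$ we have $\tau=1$. Exactly one vertex or arrow is fixed by
$\sigma$, and $Q$ is orthogonal if and only if it carries a symmetric form.
\end{proposition}
\begin{proof}
For $\widetilde{A_n}$ take as $z$ the product of the clockwise arrows divided by the
product of the anticlockwise ones. The involution $\sigma$ either preserves or exchanges
these two sets of arrows, which gives the two formulas. The two arrows at a fixed vertex
are exchanged by $\sigma$. One of them is incoming and the other is outgoing, so they
have the same direction. Hence in the second case there are no fixed vertices, and $G$
is a product of general linear groups.

If $Q$ is a tree, then $\sigma$ cannot fix two adjacent vertices, since it reverses the
arrows. This excludes $\widetilde{E_6},\widetilde{E_7},\widetilde{E_8}$. For
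$\widetilde{D_n}$ it shows that $\sigma$ fixes only the center of the graph and permutes
the four end vertices as a product of two transpositions. In a generic $S$ of dimension
$\delta$ the inner arrows identify all the 2-dimensional spaces. Each end vertex defines
a line in this plane, an image or a kernel, and $S$ is determined by the cross-ratio of
the four lines. The functor $D$ replaces the lines by their annihilators and permutes
them by $\sigma$. This does not change the cross-ratio, so $\tau=1$.

If $S$ is symmetric, the lines of two end vertices exchanged by $\sigma$ are orthogonal
for the central form. For a skew form they coincide, which is impossible for generic
$S$. For a symmetric form, two generic lines and their orthogonal complements have a
generic cross-ratio.
\end{proof}

Set $C=\PP^1/\tau\cong\PP^1$. For $\widetilde{D_n}$ we call {\it special} the three
points of $C$ with non-homogeneous tubes; their ranks are $2,2,n-2$. For
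$\widetilde{A_n}$ the special points are the images of $0$ and $\infty$ and, if
$\tau(z)=\pm1/z$, of the two fixed points of $\tau$. Thus there are two special points
if $Q$ is $\widetilde{A_n}$ with $\tau(z)=\pm z$, and three otherwise.

Let $C^\circ$ be the complement of the special points. For $c\in C^\circ$ take the
simple object $S$ of a tube over $c$. Put $B_c=S$ if $Q$ is orthogonal, and
$B_c=S\oplus DS$ otherwise. This representation is symmetric.

Fix an admissible $\alpha$. Let $p$ be the transcendence degree of $\kk(R)^G$, which is
the codimension of a generic orbit. Let $R^{reg}\subseteq R$ be the open set of regular
representations.

\begin{proposition}\label{nonregular}
If $p>0$, then $R^{reg}$ is not empty and meets every $G^0$-stable prime divisor that is
not horizontal.
\end{proposition}
\begin{proof}
Let $Z$ be $R$ or such a divisor, and suppose that a generic $M\in Z$ is not regular.
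Write $M=P\oplus L\oplus I$ with $P$ preprojective, $L$ regular and $I$ preinjective.
Then $P\cong DI\ne0$. Since $\Hom(I\oplus L,DI)=0$, we have $I^\perp=I\oplus L$, and so
$L$ is symmetric. By \ref{isometric} we may assume $M=(P\oplus DP)\perp L$. Let
$T\subseteq G_M$ be the one-dimensional torus with weights $1,-1,0$ on $P,DP,L$. By
\ref{torus}, $T$ acts trivially on $N_M$.

This has two consequences. First, $\Ext(L,P)=0$, because $y\mapsto y+y^*$ embeds this
space into $N_M$ with a non-zero weight. Second, the map $G\times R^T\to R$ is smooth at
$(1,M)$, hence dominant. Thus a generic point of $R$ is isomorphic to
$(P'\oplus DP')\perp L'$ with $P',L'$ generic of the same dimensions as $P,L$. By
semi-continuity $\Ext(L',P')=0$. Also $P'$ is preprojective, since it is an open
condition that all non-zero subrepresentations have negative defect.

As $p>0$, infinitely many isomorphism classes arise in this way. Only finitely many
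classes of dimension $\alpha$ have no summand from a homogeneous tube. So some such $L'$
has a summand of dimension $k\delta$, $k>0$. But $\langle k\delta,\dim P'\rangle<0$,
which contradicts $\Ext(L',P')=0$.
\end{proof}

The map $\dv$ is affine, so the good quotient $Y=R^{reg}\quot G$ exists. From now on
{\it semi-simple} refers to the category of regular representations.

\begin{proposition}\label{quotient}
{\bf 1.} The closed orbits in $R^{reg}$ are those of the semi-simple representations,
and $\dv$ is injective on $Y$.

{\bf 2.} If $p>0$, then $Y$ is an open subset of $\Sym^pC=\PP^p$ containing
$\Sym^pC^\circ$. There is a semi-simple symmetric representation $M_0$, lying in the
tubes over the special points, such that the closed orbit over
$\sum n_c[c]\in\Sym^pC^\circ$ is that of the orthogonal sum of $M_0$ and the
$B_c^{n_c}$.
\end{proposition}
\begin{proof}
A simple regular subrepresentation $E$ of $M\in R^{reg}$ is either non-degenerate or
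isotropic, because the map $E\to DE$ is either invertible or zero. By
(\ref{degeneration}) and induction, $\overline{GM}$ contains a semi-simple
representation. By \ref{isometric}, the semi-simple points of $R$ in a fiber of $\dv$
form a single $G$-orbit, which is closed in $R^{reg}$. This proves {\bf 1}.

A semi-simple symmetric representation is the orthogonal sum of its parts over the
points of $C$. The part over $c\in C^\circ$ is a multiple of $B_c$. For $\tau\ne1$ this
follows from self-duality. If $\tau=1$ and $Q$ is not orthogonal, the multiplicity space
of $S$ carries a non-degenerate skew form, so its dimension is even. Conversely, the
summands $B_c$ can be varied freely.

Hence the image of $Y$ is a finite union of sets of the form
$\{\dv M_0+\sum_{i=1}^j\dv B_{c_i}\mid c_i\in C^\circ\}$. One of them is dense. For this
one $j=\dim Y$, and $\dim Y=p$ because the fibers contain finitely many orbits. Its
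parametrization extends to a map $\Sym^pC\to\Sym^d\PP^1$. On binary forms this map is
either linear and injective, or the squaring followed by multiplication by a fixed form.
In both cases it is a closed embedding. So we get an injective dominant morphism
$Y\to\Sym^pC$, which is an open embedding by Zariski's main theorem.
\end{proof}

For $p>0$ we denote by $\pi:R^{reg}\to\PP^p$ the resulting map.

\begin{proposition}\label{fibers}
For $\xi\in\Sym^pC^\circ$ the fiber $\pi^{-1}(\xi)$ contains a dense $G$-orbit, and
$\pi$ is smooth along this orbit.
\end{proposition}
\begin{proof}
Let $\xi=\sum n_c[c]$ and let $M$ be the semi-simple point of the fiber. There are no
extensions between different tubes. So by \ref{slice}, $(G_M,N_M)$ is the product of the
slice representation $(H_0,N_0)$ of $M_0$ and those $(H_c,N_c)$ of the $B_c^{n_c}$. If
$\tau\ne1$, the local quiver of $B_c^n$ consists of two loops exchanged by $\sigma$, and
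we get $GL_n$ acting on $\End(\kk^n)$.

If $\tau=1$, there is one loop. So $H_c$ is $O_n$ or $Sp_{2n}$, and it acts either on the
self-adjoint or on the skew-adjoint operators. Apply \ref{quotient} in dimension
$\dim B_c$. The quotient is a curve, and all the $B_{c'}$, $c'\in C^\circ$, have
isomorphic stabilizers. By the slice theorem, the slice representation of $B_c$ has a
non-zero fixed vector. So the operators are self-adjoint for $n=1$, and by \ref{slice}
for all $n$.

In each of the three cases $N_c\quot H_c=\kk^{n_c}$. The null fiber contains a dense
$H_c$-orbit, that of the regular nilpotent elements, and the quotient map is smooth along
it (\cite{kr} and \ref{isometric}). Since $\sum n_c=p=\dim Y$, we get
\begin{equation}\label{noinv}
\kk[N_0]^{H_0}=\kk.
\end{equation}
By the slice theorem, $G$ permutes the components of $\pi^{-1}(\xi)$ transitively and
$\pi$ is smooth at their generic points. As the fiber has finitely many orbits, one of
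them is dense.
\end{proof}

\section{Semi-invariants of tame signed quivers.}
We keep the notation of the previous section. For $c\in C$ let $\ell_c=0$ be the
hyperplane in $\Sym^pC=\PP^p$ formed by the divisors containing $c$. Any $p+1$ of the
forms $\ell_c$ are linearly independent. Write $\pi=(f_0:\dots:f_p)$ with polynomials
$f_i$ having no common factor.

\begin{theorem}\label{tame}
Let $Q$ be Euclidean and $p>0$. Then $\SI_\alpha$ has the presentation
\ref{presentation}, with one relation $\ell_c(f)=m_c$ for each special point $c$. Here
$m_c$ is a monomial in the $G$-primes dividing $\ell_c(f)$. If $p\ge2$, or if there are
two special points, then $\SI_\alpha$ is a polynomial algebra. Otherwise it is generated
by the horizontal $G$-primes and the factors of the three monomials, with the single
relation
\begin{equation}\label{trinomial}
m_{c_1}+m_{c_2}+m_{c_3}=0
\end{equation}
after rescaling the generators.
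\end{theorem}
\begin{proof}
We check the hypotheses of \ref{presentation}. Condition (a) follows from \ref{fibers}.

Let $Z$ be a $G^0$-stable prime divisor that is not horizontal. By \ref{nonregular} it
meets $R^{reg}$. Let $k$ be the dimension of its image. The fibers of $\pi$ contain
finitely many orbits, so $Z$ contains an orbit of $G^0$ of dimension $\dim R-1-k$. No
orbit has dimension greater than $\dim R-p$. So $k\ge p-1$, which is (b).

Let $\Phi$ be an irreducible form not proportional to any special $\ell_c$. A generic
point $\xi$ of $\{\Phi=0\}$ is a smooth point of this hypersurface and lies in
$\Sym^pC^\circ$. By \ref{fibers}, the divisor $\Phi(f)=0$ is smooth along the dense orbit
of $\pi^{-1}(\xi)$. By \ref{nonregular} and (b), each component of this divisor contains
a component of $\pi^{-1}(\xi)$, so it meets that orbit. Hence the divisor is reduced and
$G$ permutes its components transitively. This is (c).

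If the special $\ell_c$ are linearly independent, the relations just eliminate some of
the $f_i$. Otherwise $p=1$ and there are three special points. The three forms $\ell_c$
satisfy one linear relation, with non-zero coefficients. Eliminating $f_0$ and $f_1$, we
get (\ref{trinomial}).
\end{proof}

The monomials in (\ref{trinomial}) involve disjoint sets of variables. If one of them has
degree 1, then $\SI_\alpha$ is a polynomial algebra. If all have degree at least 2, the
hypersurface is singular, so $\SI_\alpha$ is not a polynomial algebra. We now compute the
monomials by means of slices.

\begin{proposition}\label{monomial}
Assume that $Q$ has no oriented cycles and $p=1$. Then $\pi$ is onto. Let $c$ be special,
let $M$ be the semi-simple point over $c$, and let $(H_c,N_c)$ be the factor of
$(G_M,N_M)$ coming from the tubes over $c$. Then $\kk[N_c]^{H_c}=\kk[u]$ for a
homogeneous $u$, and the exponents of $m_c$ are those of the factorization of $u$ into
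$H_c$-primes.
\end{proposition}
\begin{proof}
If some $\ell_c(f)$ were constant, the $f_i$ would be invariant, contrary to
\ref{acyclic}. The components of $\ell_c(f)=0$ are not horizontal, so they meet $R^{reg}$
by \ref{nonregular}. Thus $\pi$ is onto, and $m_c$ records the $G$-orbits of components
of the scheme $\pi^{-1}(c)$ with their multiplicities. Away from $c$ the representation
$M$ coincides with $M_0$, so by (\ref{noinv}) the other factors of $N_M$ have only
constant invariants. Hence $\kk[N_c]^{H_c}$ is a regular graded algebra of dimension 1.
The assertion now follows from the slice theorem.
\end{proof}

\begin{theorem}\label{exact}
Let $Q$ be a signed Dynkin or Euclidean quiver and let $\alpha$ be admissible. Then
$\SI_\alpha$ is a polynomial algebra, except in the following case:
\begin{itemize}
\item the graph is $\widetilde{D_n}$ and the central form is symmetric, and
\item $\alpha=\delta+\sum_Ep_E\dim E$ with $p_E\ge0$, and at least two of the $p_E$
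vanish in each of the three non-homogeneous tubes.
\end{itemize}
In this case $\SI_\alpha$ is the singular hypersurface {\rm(\ref{trinomial})}. To obtain
$m_c$, cut the cyclic quiver of the tube $c$ into arcs at the vertices with $p_E=0$. Then
$m_c=\prod_Ag_A$, where $A$ runs over the arcs, and the variables $g_A$ are distinct
except that $g_A=g_{\sigma A}$.
\end{theorem}
\begin{proof}
A Dynkin quiver has finitely many orbits in $R$ by \ref{isometric}. So by \ref{sato},
\ref{types} and \ref{tame} we may assume that $Q$ is Euclidean without oriented cycles,
that $p=1$, and that there are three special points.

{\it The graph is $\widetilde{A_n}$.} Then $\tau(z)=\pm1/z$ and $G$ is connected. Let $c$
be the image of a fixed point of $\tau$. Its tube is homogeneous, so $H_c$ is $O(W)$ or
$Sp(W)$, and $N_c$ is $S^2W$ or $\Lambda^2W$. The quotient has dimension 1 only for
$$
(O_1,S^2),\quad(Sp_2,\Lambda^2),\quad(O_3,\Lambda^2),\quad(Sp_2,S^2),\quad
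(O_2,\Lambda^2).
$$
In the first four cases $u$ is irreducible, and in the last one it is the square of a
linear form. Suppose that $m_{c_1}=g_1^2$ and $m_{c_2}=g_2^2$ for the two fixed points.
The weight of $g_1/g_2$ has order at most 2, so it is trivial, as $G$ is connected. Then
$\ell_{c_1}/\ell_{c_2}$ is a square in $\kk(C)$, which is absurd. So one of the monomials
has degree 1.

{\it The graph is $\widetilde{D_n}$.} Now $\tau=1$, and $D$ acts on the cyclic quiver of
each tube as a reflection. Let $e=1$ if $Q$ is orthogonal and $e=2$ otherwise. By
\ref{monomial} in dimension $e\delta$, for special $c$ there is also a semi-simple
symmetric representation $B_c$, which contains each simple object of the tube $e$ times.
The semi-simple point over $c$ in dimension $\alpha$ is $M=M_0\perp B_c$.

Suppose that $e=2$. Let $o_1,o_2,o_3$ be the numbers of $D$-orbits of simple objects in
the tubes of ranks $2,2,n-2$. The dimensions of these objects span $\ker\partial$, and
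the only relations say that the three tubes have the same total dimension. Every
$\sigma$-invariant vector lies in $\ker\partial$. Computing the dimension of the space of
such vectors in two ways, we get
$$
o_1+o_2+o_3-2=|Q_0/\sigma|\ge(n+1)/2 .
$$
As $o_3\le n/2$, we have $o_1+o_2>2$. So in some tube $c$ of rank 2 both simple objects
are self-dual. For this tube $N_c=\Hom(W_1,W_2)$, and $H_c$ is a product of two
orthogonal or symplectic groups.

The stabilizer of $B_c$ is a product of two groups, each being $O_2$ or $Sp_2$. By the
slice theorem it contains a conjugate of the stabilizer $Sp_2$ of a generic $B_{c'}$.
This subgroup fixes no non-zero vector of the underlying space. Since every homomorphism
$Sp_2\to O_2$ is trivial, both factors are $Sp_2$. By \ref{slice}, $W_1$ and $W_2$ are
symplectic. Then $u$ is the invariant non-degenerate quadratic form on
$W_1\otimes W_2$, which is irreducible. So $m_c$ has degree 1.

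Suppose that $e=1$. In the local quiver of $B_c$ all dimensions are 1, so the fixed
vertices are orthogonal. The fixed arrows are symmetric: a skew one would vanish, and by
\ref{acyclic} the slice representation of $B_c$ would have no non-constant invariants. By
\ref{slice} the same holds for $M$, whose local dimensions are $\gamma_E=p_E+1$, where
$p_E$ is the multiplicity of $E$ in $M_0$.

If all $\gamma_E\ge2$, then $N_c$ contains the orthogonal sums of two symmetric
representations of dimension $(1,\dots,1)$. These depend on two invariant parameters,
contrary to \ref{monomial}. So some $p_E$ vanishes in each tube, and
$\alpha=\delta+\sum p_E\dim E$ is the canonical decomposition.

Conversely, let an admissible $\alpha$ have a canonical decomposition with $d=1$. Then
$p_E=p_{DE}$ by uniqueness. Each self-dual $E$ is symmetric, being an orthogonal summand
of $B_c$. So $\oplus E^{p_E}$ is symmetric. Adding $B_{c'}$ to it gives infinitely many
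closed orbits in $R^{reg}$, whence $p=1$ by \ref{quotient}.

It remains to factor $u$. The trace of the product of all arrows of the cyclic quiver is
a homogeneous element of $\kk[u]$. By \ref{quotient}.1, applied to this quiver, it is
injective on $N_c\quot H_c$. So we may take it as $u$. The ends of each arc $A$ carry
one-dimensional spaces, hence $u=\prod_Au_A$, where $u_A$ is the product of the arrows in
$A$. The polynomials $u_A$ and $u_{\sigma A}$ are proportional, and different
$\sigma$-orbits of arcs involve different variables. We claim that each $u_A$ is
$H_c$-prime.

This is clear if $A$ is a single arrow. Otherwise consider a product
$w=X_k\cdots X_1$ of independent generic matrices, where $X_1$ has one column and each
$X_i$ has at least two rows. Let $W$ be the space containing $w$. The map
$(X_i)\mapsto w$ is $GL(W)$-equivariant, and $GL(W)$ is transitive on $W\setminus\{0\}$
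with connected stabilizers. So over $W\setminus\{0\}$ this map is smooth with irreducible
fibers. Its zero fiber has codimension at least 2. Therefore an irreducible polynomial in
$w$ and further variables remains irreducible as a polynomial in the $X_i$ and these
variables.

If $\sigma A\ne A$, then $u_A=y(w)$ with a generic covector $y$, and this is irreducible.
If $\sigma A=A$, then $u_A$ is proportional to $b(w,w)$. Here $b$ is the generic symmetric
form of the middle arrow or the non-degenerate symmetric form of the middle vertex. This
is irreducible too, unless the middle vertex has dimension 2. In that case it has two
distinct irreducible factors, exchanged by $O_2$. The claim follows.

By \ref{monomial}, $m_c$ has the stated form. Its degree is the number of vanishing $p_E$
in the tube, which completes the proof.
\end{proof}

\begin{example}
Take $\widetilde{D_5}$ with a symmetric central arrow and $\alpha=\delta$. For a suitable
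orientation, $R$ consists of two vectors $v,w\in\kk^2$ and a symmetric form $b$ on
$\kk^2$, and $G'=SL_2$. Equation (\ref{trinomial}) is the classical identity
$$
b(v,v)\,b(w,w)-b(v,w)^2-\det(b)\det(v,w)^2=0.
$$
The three terms come from the tubes of ranks $2,2,3$. The squares correspond to pairs of
arcs exchanged by $\sigma$.
\end{example}

\begin{theorem}\label{main}
For a connected signed quiver $Q$ the following are equivalent:

(i) the graph of $Q$ is a Dynkin or a Euclidean diagram;

(ii) for every admissible $\alpha$, $\SI_\alpha$ is a polynomial algebra or a
hypersurface;

(iii) for every admissible $\alpha$, $\SI_\alpha$ is a complete intersection.
\end{theorem}
\begin{proof}
Theorem \ref{exact} gives $(i)\Rightarrow(ii)$. The implication $(ii)\Rightarrow(iii)$ is
clear, and $(iii)\Rightarrow(i)$ is Theorem \ref{wild}.
\end{proof}

\end{document}
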